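\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Lm}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Self-similar arcs are strict Whitney sets]{A short proof that self-similar arcs are strict Whitney sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum in $\RR^N$ is a strict Whitney set if some $C^1$ function has zero gradient at each of its points and yet takes more than one value on each of its non-empty relatively open subsets. Ma, Wei and Wen showed that a self-similar arc of Hausdorff dimension $s>1$ is such a set, and that its criticality is $s$. We give a short proof of their theorem. For each $\al\in(1,s)$ we write down a strictly increasing $\al$-H\"older function on the arc in terms of finite covers by subarcs. The H\"older bound is immediate from the formula, and strict monotonicity follows by considering a cover with the fewest members. No measure is constructed, and no case analysis is needed.
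\end{abstract}

\maketitle

\section{Introduction}

By the Morse--Sard Theorem \cite{Sa}, a real function of class $C^N$ on $\RR^N$ is constant on every connected set of critical points. Whitney \cite{Whi2} discovered that a $C^1$ function on the plane can vary along an arc of critical points. Sets on which this can happen now carry his name.

\begin{Definition}\label{def:whitney}
Let $E\subset\RR^N$ be compact and connected. We call $E$ a {\it Whitney set} if some $F\in C^1(\RR^N)$ satisfies $\nabla F=0$ on $E$ and is not constant on $E$. If $F$ can be chosen so that no non-empty relatively open subset of $E$ is mapped to a single point, we call $E$ a {\it strict Whitney set}.
\end{Definition}

A function $f:E\to\RR$ is {\it $\al$-H\"older} if there is a constant $M>0$ with $|f(x)-f(y)|\le M|x-y|^\al$ for all $x,y\in E$. Apart from the definition of Hausdorff dimension and elementary topology, the only result we use is the Whitney Extension Theorem \cite{Whi}. Applied in order one, with all prescribed first derivatives equal to zero, it gives the following.

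\begin{Lemma}[Whitney]\label{lem:ext}
Let $E\subset\RR^N$ be compact, and let $f:E\to\RR$ be $\al$-H\"older for some $\al>1$. Then some $F\in C^1(\RR^N)$ satisfies $F=f$ and $\nabla F=0$ on $E$.
\end{Lemma}

\begin{Definition}\label{def:cr}
The {\it criticality} $\Cr(E)$ of a Whitney set $E$ is the supremum of the numbers $\al$ for which $E$ carries a non-constant $\al$-H\"older function.
\end{Definition}

Neither a set whose points can be joined within it by rectifiable arcs (Whyburn \cite{Wh}) nor the graph of a continuous function of one variable (Choquet \cite{Ch}) can be a Whitney set. General characterizations of Whitney sets are given in \cite{WX2} and \cite{AGPP}. For arcs, the following is known.

(a) Suppose that the $t$-th power of the diameter of a subarc is at most a fixed multiple of the distance between its endpoints, where $t$ is less than the Hausdorff dimension of the arc. Then the arc is a Whitney set (Norton \cite{No}).

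(b) Self-similar arcs of dimension greater than $1$ are Whitney sets, although they may fail Norton's condition for every $t$ (Wen and Xi \cite{WX}). Yuan and Zhang \cite{YZ} gave another proof, which does not require the open set condition. The functions obtained in both papers are constant on some subarcs.

Ma, Wei and Wen \cite{MWW} strengthened (b) to the theorem below, which is the subject of this paper. The last assertion is also obtained in their proof.

\begin{Theorem}[Ma, Wei and Wen]\label{thm1}
Every self-similar arc $\Lm\subset\RR^N$ of Hausdorff dimension $s>1$ is a strict Whitney set, and $\Cr(\Lm)=s$. Moreover, for every $\al\in(1,s)$ there is a strictly increasing $\al$-H\"older function on $\Lm$.
\end{Theorem}

The difficulty is that two adjacent pieces of $\Lm$ may approach each other extremely fast near their common endpoint. In \cite{MWW} the rate of approach is recorded scale by scale, and a measure is built whose weights change with the scale to compensate. The closest argument to ours is that of \cite{YZ}. There the two end pieces of a high iterate are discarded, and the Hausdorff measure of the resulting Cantor set is estimated according to the possible positions of two points. Those estimates can also be made to yield the criticality, but the function they produce is not strict.

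We keep from \cite{YZ} the idea of using many small copies of $\Lm$ while staying away from their endpoints, and we reverse the roles of the two things to be proved. Our function is defined by an infimum over covers, so that it is H\"older for trivial reasons. It then remains to show that the infimum is positive, which takes an induction on the number of arcs in a cover. The induction runs directly on any subarc that avoids the endpoints of $\Lm$, so it gives strictness and the sharp exponent together.

The tools have a long history. Infima of sums of powers of chords go back at least to Besicovitch and Schoenberg \cite{BS}, and infima over chains are used in \cite{WX2}. The induction is in the spirit of the classical lower bound for the Hausdorff measure of the Cantor set by means of finite covers (see \cite[Chapter~1]{Fa}).

Section 2 fixes the notation and finds copies of $\Lm$ inside a given subarc. Section 3 contains the induction and the proof of the theorem.

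\section{Self-similar arcs}

Let $\Lm\subset\RR^N$ be an arc, that is, the image of $[0,1]$ under a homeomorphism $g$. Write $\prec$ for the order that $g$ induces on $\Lm$, and put
\[
a=g(0),\qquad b=g(1),\qquad \Lm^\circ=\Lm\setminus\{a,b\}.
\]
For $x\preceq y$ let $[x,y]=\{z\in\Lm: x\preceq z\preceq y\}$. A {\it subarc} is a set $I=[x,y]$ with $x\prec y$, and its {\it chord} is $\ch(I)=|x-y|$. Since $g$ and $g^{-1}$ are uniformly continuous,
\begin{equation}\label{eq:small}
\diam I\to0\quad\text{uniformly as}\quad \ch(I)\to0 .
\end{equation}

A {\it similitude} of ratio $\rho>0$ is a map $T:\RR^N\to\RR^N$ that multiplies all distances by $\rho$. Suppose that $T(\Lm)\subset\Lm$. Then $T(\Lm)$ is a subarc with endpoints $T(a)$ and $T(b)$, so $T(\Lm^\circ)$ is relatively open in $\Lm$ and contained in $\Lm^\circ$. If $I\subset T(\Lm)$ is a subarc, then $T^{-1}(I)$ is a subarc with chord $\ch(I)/\rho$. These statements hold whether $T$ preserves or reverses the order.

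\begin{Definition}\label{def:ssa}
The arc $\Lm$ is {\it self-similar} if $\Lm=S_1(\Lm)\cup\dots\cup S_\ell(\Lm)$ for similitudes $S_1,\dots,S_\ell$ of ratios $r_1,\dots,r_\ell<1$, where $S_i(\Lm)$ and $S_j(\Lm)$ have exactly one common point if $|i-j|=1$, and none if $|i-j|>1$.
\end{Definition}

From now on $\Lm$ is a self-similar arc of Hausdorff dimension $s>1$, and $\al\in(1,s)$ is fixed. For a word $w=i_1\cdots i_k$ in the letters $1,\dots,\ell$, write $|w|=k$, $S_w=S_{i_1}\circ\dots\circ S_{i_k}$ and $r_w=r_{i_1}\cdots r_{i_k}$. The sets $S_w(\Lm)$ with $|w|=k$ cover $\Lm$, and their diameters tend to $0$ uniformly as $k\to\infty$.

\begin{Lemma}\label{lem:copies}
For each subarc $J$ there are similitudes $T_1,\dots,T_m$, with $m\ge2$ and with ratios $\rho_1,\dots,\rho_m$, such that

{\rm (i)} $T_i(\Lm)\subset J$ for each $i$;

{\rm (ii)} the sets $T_i(\Lm^\circ)$ are pairwise disjoint;

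{\rm (iii)} $\rho_1^\al+\dots+\rho_m^\al\ge1$.
\end{Lemma}

\begin{proof}
Put $\sigma=r_1^\al+\dots+r_\ell^\al$, so that $\sum_{|w|=k}r_w^\al=\sigma^k$. If $\sigma\le1$, the covers $\{S_w(\Lm):|w|=k\}$ would give $\Lm$ finite $\al$-dimensional Hausdorff measure, contrary to $\al<s$. Hence $\sigma>1$.

Take a point of $J$ other than its endpoints. A sufficiently small set $S_u(\Lm)$ containing this point lies in $J$. Choose $k\ge1$ with $r_u^\al\sigma^k\ge1$, and let $T_1,\dots,T_m$ be the maps $S_uS_w$ with $|w|=k$. Then $m=\ell^k\ge2$, and (i) and (iii) hold.

For $i\ne j$, the set $S_i(\Lm^\circ)\cap S_j(\Lm^\circ)$ is relatively open in $\Lm$ and has at most one point, so it is empty. As every $S_i$ is injective and maps $\Lm^\circ$ into itself, (ii) follows by looking at the first letter where two words differ.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For a finite family $\FF$ of subarcs and a set $E\subset\Lm$, define
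\[
c(\FF)=\sum_{I\in\FF}\ch(I)^\al,\qquad
h(E)=\inf\{c(\FF):\FF\text{ is finite and covers }E\}.
\]
Then $h(\emptyset)=0$, and $h(E)\le|a-b|^\al$ because $\Lm$ itself covers $E$. Adding the subarc $[x,y]$ to a cover of $E$ shows that
\begin{equation}\label{eq:add}
0\le h(E')-h(E)\le|x-y|^\al\quad\text{whenever}\quad E\subset E'\subset E\cup[x,y].
\end{equation}

\begin{Lemma}\label{lem:pos}
Every subarc $J\subset\Lm^\circ$ has $h(J)>0$.
\end{Lemma}

\begin{proof}
Take $T_1,\dots,T_m$ from Lemma~\ref{lem:copies}. Each compact set $T_i(J)$ lies in the relatively open set $T_i(\Lm^\circ)$, so $\dis\big(T_i(J),\Lm\setminus T_i(\Lm^\circ)\big)>0$. By (\ref{eq:small}) there is therefore a $\dl>0$ such that, for all subarcs $I$ and all $i$,
\begin{equation}\label{eq:trap}
\ch(I)<\dl\ \text{ and }\ I\cap T_i(J)\ne\emptyset\quad\Longrightarrow\quad I\subset T_i(\Lm^\circ).
\end{equation}

We claim that $h(J)\ge\dl^\al$. If not, then among the finite covers $\FF$ of $J$ by subarcs with $c(\FF)<\dl^\al$, choose one with the fewest members. All its members have chord less than $\dl$.

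Let $\FF_i$ consist of the members of $\FF$ that meet $T_i(J)$. By (i), $T_i(J)\subset J$, so $\FF_i$ covers $T_i(J)$ and in particular is non-empty. By (\ref{eq:trap}), the members of $\FF_i$ lie in $T_i(\Lm^\circ)$, so the families $\FF_i$ are pairwise disjoint by (ii). Since $m\ge2$, each $\FF_i$ has fewer members than $\FF$.

Thus $\{T_i^{-1}(I):I\in\FF_i\}$ is a cover of $J$ by fewer subarcs than $\FF$ has, and the choice of $\FF$ forces $\rho_i^{-\al}c(\FF_i)\ge\dl^\al$. Using (iii), we reach the contradiction
\[
c(\FF)\ge\sum_{i=1}^m c(\FF_i)\ge\dl^\al\sum_{i=1}^m\rho_i^\al\ge\dl^\al. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
List the subarcs $g([p,q])$, with $p,q$ rational and $0<p<q<1$, as $J_1,J_2,\dots$, and set
\[
f(x)=\sum_{n=1}^\infty 2^{-n}\,h\big(J_n\cap[a,x]\big),\qquad x\in\Lm .
\]
The series converges because $h$ is bounded. Let $x\prec y$. By (\ref{eq:add}), each difference
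\[
h\big(J_n\cap[a,y]\big)-h\big(J_n\cap[a,x]\big)
\]
lies between $0$ and $|x-y|^\al$. For some $n$ the subarc $J_n$ lies strictly between $x$ and $y$. The difference then equals $h(J_n)$, which is positive by Lemma~\ref{lem:pos}. Consequently
\[
0<f(y)-f(x)\le|x-y|^\al\qquad\text{for all }x\prec y .
\]

So $f$ is strictly increasing and $\al$-H\"older. Its extension given by Lemma~\ref{lem:ext} is critical on $\Lm$ and injective on $\Lm$, hence $\Lm$ is a strict Whitney set. Since $\al\in(1,s)$ was arbitrary, $\Cr(\Lm)\ge s$.

The opposite inequality is standard (see \cite{No}), and we include the argument. Suppose that $\varphi:\Lm\to\RR$ is $\beta$-H\"older with constant $M$, where $\beta>s$. Given $\eps>0$, cover $\Lm$ by countably many subsets $U_j\subset\Lm$ with $\sum_j(\diam U_j)^\beta<\eps$. The interval $\varphi(\Lm)$ then has length at most $\sum_j\diam\varphi(U_j)\le M\eps$. Hence $\varphi$ is constant, and $\Cr(\Lm)\le s$.
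\end{proof}

\begin{remark*}
Neither the open set condition nor the dimension formula $\sum_i r_i^s=1$ was used. In fact the formula follows. The assumption $\al<s$ served only to give $\sum_i r_i^\al>1$. Conversely, for any $\al>1$ with $\sum_i r_i^\al>1$ the construction yields a non-constant $\al$-H\"older function, so that $\al\le s$. Hence $\sum_i r_i^s=1$, which recovers a corollary in \cite{YZ}.
\end{remark*}

\end{document}
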